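\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M}
\newcommand{\Sp}{\mathbb S}
\newcommand{\CA}{\mathcal A}
\newcommand{\CV}{\mathcal V}
\newcommand{\CR}{\mathcal R}
\newcommand{\wh}{\widehat}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Susp}{\operatorname{Susp}}

\begin{document}

\title[Algebras of $AP$ functions: a criterion for the Hermite property]
{Algebras of Almost Periodic Functions with Bohr-Fourier Spectrum in an
Arbitrary Semigroup: a Criterion for the Hermite Property and its
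Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 42A75; Secondary 46J20, 47A68, 19A13, 55R15}
\keywords{Almost periodic functions, Hermite rings, Wiener algebra,
projective modules, matrix functions, factorization}

\begin{abstract}
Let $\Sigma$ be any additive semigroup with zero in $\R^k$, or in a
torsion free abelian group, and let $\Delta=\Sigma\cap(-\Sigma)$. We show
that the algebra of almost periodic functions with Bohr-Fourier spectrum
in $\Sigma$ is an Hermite ring if and only if
$\dim\Delta/p\Delta\leq 2p$ for every prime $p$. The Wiener algebra obeys
the same criterion, and a sharp criterion is also given for each matrix
size. In particular, the algebra of all almost periodic functions is
Hermite. As applications, we classify the finitely generated projective
modules over the Hermite algebras of this family, and we determine which
non-square matrix functions in the Wiener algebra admit a factorization of
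Wiener--Hopf type. The latter result answers a question of Rodman and
Spitkovsky.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a torsion free abelian group with the discrete topology,
and let $\wh\Gamma$ be its compact group of characters. Each
$\lambda\in\Gamma$ defines a function $e_\lambda(x)=x(\lambda)$ on
$\wh\Gamma$. Finite linear combinations of these functions will be called
{\em polynomials}. Let $\Sigma\subseteq\Gamma$ be an additive semigroup;
all semigroups are assumed to contain $0$. We write $AP_\Sigma$ for the
uniformly closed span of $\{e_\lambda\colon\lambda\in\Sigma\}$, and
$APW_\Sigma$ for the {\em Wiener algebra} of the functions
\[
f=\sum_{\lambda\in\Sigma}f_\lambda e_\lambda,\qquad
\|f\|_W:=\sum_{\lambda\in\Sigma}|f_\lambda|<\infty .
\]
Both are commutative unital Banach algebras. For $\Gamma=\R^k$ the group
$\wh\Gamma$ is the Bohr compactification of $\R^k$, and we obtain the usual
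algebras $AP^k_\Sigma$ and $APW^k_\Sigma$ of almost periodic functions of
$k$ real variables with Bohr-Fourier spectrum in $\Sigma$. The subscript is
dropped when $\Sigma=\R^k$.

The largest subgroup contained in $\Sigma$ is
\[
\Delta:=\Sigma\cap(-\Sigma).
\]
Its {\em rank} is $\dim_\Q\Delta\otimes\Q$. For a prime $p$ we put
\[
d_p(\Delta):=\dim_{\Z/p}\,\Delta/p\Delta\in\{0,1,\ldots,\infty\}.
\]

An $m\times n$ matrix over a commutative unital ring {\em can be
complemented} if it consists of the first $m$ rows of an invertible
$n\times n$ matrix over that ring. Such a matrix is right invertible. The
converse holds over every ring when $n-m\leq1$. The ring is {\em Hermite}
if every right invertible row can be complemented, and {\em projective
free} if all its finitely generated projective modules are free. The second
property implies the first.

Rodman and Spitkovsky \cite{RS} proved that $AP^k_\Sigma$ and
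$APW^k_\Sigma$ are Hermite when $\Sigma$ lies in a {\em halfspace}, that
is, in a convex cone $S$ with $S\cup(-S)=\R^k$ and $S\cap(-S)=\{0\}$. They
showed that the maximal ideal spaces are contractible, extending a result
of Brudnyi \cite{Bru}, and applied a theorem of Lin \cite{Lin}.
Contractibility in fact yields projective freeness \cite{BS1}. Brudnyi,
Rodman and Spitkovsky \cite{BRS1} then established projective freeness for
every $\Gamma$ and every $\Sigma$ with $\Delta=\{0\}$. More recently,
Brudnyi and Sasane \cite[Section 4]{BS2} proved that a commutative unital
Banach algebra is Hermite if its maximal ideal space is homotopy equivalent
to an inverse limit of finite dimensional compact spaces with no integral
cohomology in degrees $\geq5$. As we shall see in Section~\ref{main}, for
the algebras above this hypothesis holds exactly when $\rank\Delta\leq4$.

The main result of this paper is a necessary and sufficient condition,
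valid for all semigroups. It is governed by the divisibility properties of
$\Delta$ rather than by its rank.

\begin{thm}\label{t:main}
Let $\Sigma$ be an additive semigroup in a torsion free abelian group, let
$\Delta=\Sigma\cap(-\Sigma)$, and let $\CA$ be either $AP_\Sigma$ or
$APW_\Sigma$. Then $\CA$ is an Hermite ring if and only if
\begin{equation}\label{crit}
d_p(\Delta)\leq 2p\quad\text{for every prime } p.
\end{equation}
\end{thm}

We deduce it from a criterion for matrices of a fixed size.

\begin{thm}\label{t:size}
Let $\CA$ and $\Delta$ be as in Theorem~\ref{t:main}, and let $m\geq1$,
$n-m\geq2$. Every right invertible $m\times n$ matrix over $\CA$ can be
complemented if and only if
\begin{equation}\label{critmn}
d_p(\Delta)\leq 2\max\{p,\,n-m\}\quad\text{for every prime } p<n.
\end{equation}
\end{thm}

The following cases of Theorem~\ref{t:main} are read off directly.

\begin{cor}\label{c:ex}
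\begin{itemize}
\item[{\rm (a)}] If $\Delta$ is divisible, then $\CA$ is Hermite. In
particular, $AP^k$ and $APW^k$ are Hermite, and so are $AP^k_\Sigma$ and
$APW^k_\Sigma$ for every convex cone $\Sigma\subseteq\R^k$.
\item[{\rm (b)}] If $\Delta\cong\Z^d$, then $\CA$ is Hermite if and only if
$d\leq4$.
\item[{\rm (c)}] If $\Delta\cong\Z[1/N]^d$, then $\CA$ is Hermite if and
only if $d\leq2p_0$, where $p_0$ is the least prime that does not divide
$N$.
\end{itemize}
\end{cor}

The groups in (b) and (c) embed in $\R$, so these cases occur already for
functions of one variable. The corollary also settles the question, posed
in \cite[Section 2]{BS2}, whether $C(X)$ can be Hermite while
$H^j(X;\Z)\neq0$ for some $j\geq5$. By formula (\ref{coh}) below, the dual
group of $\Z[1/2]^5$ is such a space $X$. The Bohr compactification of $\R$
is another, and it has nonzero cohomology in every degree.

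Section~\ref{aux} collects the facts from Banach algebra theory and
topology that we need. Theorems~\ref{t:main} and \ref{t:size} are proved in
Section~\ref{main}. In Section~\ref{canc} we show that (\ref{crit}) is also
equivalent to the cancellation property, and to the classification of
projective modules by Chern classes. Section~\ref{fact} contains a
factorability criterion for rectangular matrix functions.

In what follows $\M(\CA)$ is the maximal ideal space of $\CA$, $[X,Y]$ is
the set of homotopy classes of maps $X\to Y$, and $\theta^n$ is the trivial
bundle of rank $n$. Vector bundles are complex, cohomology is \v Cech
cohomology, and compact spaces are Hausdorff.

\section{Auxiliary results}\label{aux}

\subsection{Hermite rings and vector bundles}

The next result is due to Novodvorskii \cite{Nov}; see also
\cite[Section 7.5]{Tay}.

\begin{prop}\label{p:NT}
Let $\CA$ be a commutative unital complex Banach algebra. The Gelfand
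transform induces a bijection between the isomorphism classes of finitely
generated projective $\CA$-modules and those of vector bundles over
$\M(\CA)$. It preserves direct sums and takes $\CA^n$ to $\theta^n$.
\end{prop}

\begin{lem}\label{l:bundle}
Every right invertible $m\times n$ matrix over $\CA$ can be complemented if
and only if every bundle $\xi$ over $\M(\CA)$ with
$\xi\oplus\theta^m\cong\theta^n$ is trivial.
\end{lem}

\begin{proof}
Up to isomorphism, the kernels of right invertible $m\times n$ matrices $F$
are exactly the modules $P$ with $P\oplus\CA^m\cong\CA^n$. If
$\ker F\cong\CA^{n-m}$, then the coordinates of a projection of $\CA^n$
onto $\ker F$ provide $n-m$ rows that complement $F$. Conversely, if $F$ is
complemented to $F_0$, then the last $n-m$ columns of $F_0^{-1}$ are a
basis of $\ker F$. Now apply Proposition~\ref{p:NT}.
\end{proof}

Recall that bundles of rank $r$ over a compact space $X$ are classified by
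$[X,BU(r)]$, and that $\pi_j(BU(r))=\pi_{j-1}(U(r))$.

\subsection{Inverse limits and maximal ideal spaces}

We use the continuity property of compact spaces (see
\cite[Chapter I, \S5]{MS}).

\begin{prop}\label{p:cont}
If $X=\varprojlim X_i$ is an inverse limit of compact spaces and $Y$ has
the homotopy type of a CW complex, then $[X,Y]=\varinjlim\,[X_i,Y]$.
\end{prop}

A torsion free abelian group $\Delta$ is the directed union of its finitely
generated subgroups $L$. Hence $\wh\Delta$ is the inverse limit of the tori
$\wh L$. For any coefficient group $B$ there is a natural isomorphism
$H^j(\wh L;B)=\ext^jL\otimes B$, and passing to the limit we get
\begin{equation}\label{coh}
H^j(\wh\Delta;B)=\ext^j\Delta\otimes B .
\end{equation}

Let $X_\Sigma$ be the set of all functions $\phi\colon\Sigma\to\C$ such
that
\[
|\phi|\leq1,\qquad\phi(0)=1,\qquad\phi(\lambda+\mu)=\phi(\lambda)\phi(\mu).
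\]
It is compact in the topology of pointwise convergence. The following
description goes back to Arens and Singer \cite{AS}.

\begin{prop}\label{p:AS}
Evaluation at the functions $e_\lambda$, $\lambda\in\Sigma$, identifies
both $\M(APW_\Sigma)$ and $\M(AP_\Sigma)$ with $X_\Sigma$.
\end{prop}

\begin{proof}
This is clear for $APW_\Sigma=\ell^1(\Sigma)$. For $AP_\Sigma$ we only need
to see that each $\phi\in X_\Sigma$, extended linearly, is bounded in the
uniform norm on polynomials $f\in APW_\Sigma$. But
\[
|\phi(f)|\leq\lim_{j\to\infty}\|f^j\|_W^{1/j}=\|f\|_\infty ,
\]
where the equality is the spectral radius formula in $\ell^1(\Gamma)$,
whose maximal ideal space is $\wh\Gamma$.
\end{proof}

\subsection{Homotopy groups}

Parts (a) and (b) of the next proposition are theorems of Bott
\cite{Bott1,Bott2} (see also \cite{Hus}). Parts (c) and (d) are theorems of
Serre \cite{Ser1,Ser2}.

\begin{prop}\label{p:BS}
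\begin{itemize}
\item[{\rm (a)}] For $j<2r$ the group $\pi_j(U(r))$ is $\Z$ if $j$ is odd
and $0$ if $j$ is even. Moreover, $\pi_{2r}(U(r))\cong\Z/r!$.
\item[{\rm (b)}] For $1\leq i\leq r$ the Chern class $c_i$ takes the value
$\pm(i-1)!$ on a generator of $\pi_{2i}(BU(r))\cong\Z$.
\item[{\rm (c)}] Let $d\geq3$ be odd, $j>d$, and $p$ prime. Then
$\pi_j(\Sp^d)$ is finite, and it has no $p$-torsion if $j<d+2p-3$. The
group $\pi_{2p}(\Sp^3)$ has an element of order $p$.
\item[{\rm (d)}] A self-map of $\Sp^d$, $d\geq2$, of degree $N\neq0$
induces an automorphism of $\pi_j(\Sp^d)\otimes\Z[1/N]$ for every $j$.
\end{itemize}
\end{prop}

\begin{lem}\label{l:tors}
Let $p$ be a prime.
\begin{itemize}
\item[{\rm (a)}] If $j\geq2r$, then $\pi_j(U(r))$ is finite, and it has no
$p$-torsion unless $j\geq2p$.
\item[{\rm (b)}] If $r\geq2$ and $s=\max\{p,r\}$, then $\pi_{2s}(U(r))$ has
an element of order $p$.
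\end{itemize}
\end{lem}

\begin{proof}
We use the fibrations $U(i-1)\to U(i)\to\Sp^{2i-1}$. For $j\geq2$ they give
a filtration of $\pi_j(U(r))$ by subquotients of the groups
$\pi_j(\Sp^{2i-1})$, $2\leq i\leq r$. So (a) follows from
Proposition~\ref{p:BS}(c).

If $p\leq r$, then (b) holds because $p$ divides $r!$. Let $p>r$. The group
$\pi_{2p}(U(2))\cong\pi_{2p}(\Sp^3)$ has an element of order $p$. For
$3\leq i\leq r$ the kernel of $\pi_{2p}(U(i-1))\to\pi_{2p}(U(i))$ is a
quotient of $\pi_{2p+1}(\Sp^{2i-1})$. The latter group is finite of order
prime to $p$, since $2i-1<2p+1<(2i-1)+2p-3$. Hence our element still has
order $p$ in $\pi_{2p}(U(r))$.
\end{proof}

Give the torus $\T^d$ its product cell structure, and let
$\kappa\colon\T^d\to\Sp^d$ be the map of degree one that collapses the
$(d-1)$-skeleton. The following fact is well known.

\begin{lem}\label{l:top}
Let $d\geq2$, let $Y$ be a simply connected CW complex, and let
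$\beta\in\pi_d(Y)$. If $\beta\circ\kappa$ is null-homotopic, then
$\beta=0$.
\end{lem}

\begin{proof}
Let $T'$ be the $(d-1)$-skeleton, and consider the cofibre sequence
\[
T'\longrightarrow\T^d\stackrel{\kappa}{\longrightarrow}\Sp^d
\stackrel{\partial}{\longrightarrow}\Susp T'
\stackrel{\iota}{\longrightarrow}\Susp\T^d .
\]
Since $Y$ is simply connected, free and based homotopy classes agree. By
exactness, $\beta$ factors through $\partial$ up to homotopy. It therefore
suffices to show that $\partial$ is null-homotopic.

The suspension of a product of circles is homotopy equivalent to a wedge of
spheres \cite[Proposition 4I.1]{Hat}. So there is a map
$\Sp^{d+1}\to\Susp\T^d$ which is an isomorphism on $H_{d+1}$. Together with
$\iota$ it gives a homology isomorphism
$\Susp T'\vee\Sp^{d+1}\to\Susp\T^d$ of simply connected complexes, hence a
homotopy equivalence. Thus $\iota$ has a left homotopy inverse. As
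$\iota\partial$ is null-homotopic, so is $\partial$.
\end{proof}

\section{Proof of the main result}\label{main}

The first step is to replace the semigroup by its largest subgroup. If
$\phi\in X_\Sigma$, then $|\phi|=1$ on $\Delta$, so restriction defines a
map $\rho\colon X_\Sigma\to\wh\Delta$.

\begin{prop}\label{p:red}
For every $Y$ of the homotopy type of a CW complex, the map
$\rho^*\colon[\wh\Delta,Y]\to[X_\Sigma,Y]$ is bijective.
\end{prop}

The proof combines the deformation used in \cite{Bru,RS} with the passage
to an inverse limit, which was used for $\Delta=\{0\}$ in \cite{BRS1}.

\begin{proof}
If $\lambda,\mu\in\Sigma$ and $\lambda+\mu\in\Delta$, then
$-\lambda=\mu-(\lambda+\mu)\in\Sigma$. In other words,
\begin{equation}\label{ideal}
(\Sigma\setminus\Delta)+\Sigma\subseteq\Sigma\setminus\Delta .
\end{equation}
Consequently, extension by zero is a continuous map
$\sigma\colon\wh\Delta\to X_\Sigma$, and $\rho\sigma$ is the identity.

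Suppose first that $\Sigma$ is finitely generated, and let
$\lambda_1,\ldots,\lambda_s$ be those generators that lie outside $\Delta$.
By (\ref{ideal}), no nontrivial combination of the $\lambda_i$ with
nonnegative rational coefficients belongs to $\Delta\otimes\Q$. By Gordan's
theorem of the alternative, there is a $\Q$-linear functional $\ell$ on the
rational span of $\Sigma$ which vanishes on $\Delta$ and is positive at
each $\lambda_i$. Then $\ell>0$ on $\Sigma\setminus\Delta$. The formula
\[
\phi_t(\lambda)=t^{\ell(\lambda)}\phi(\lambda),\qquad 0\leq t\leq1,
\quad 0^0=1,
\]
defines a homotopy in $X_\Sigma$ from $\sigma\rho$ to the identity. So
$\rho$ is a homotopy equivalence.

In general, let $\Sigma'$ run over the finitely generated subsemigroups of
$\Sigma$, and put $\Delta'=\Sigma'\cap(-\Sigma')$. The directed unions of
these two families are $\Sigma$ and $\Delta$. Therefore $\rho$ is the
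inverse limit of the homotopy equivalences $X_{\Sigma'}\to\wh{\Delta'}$,
and Proposition~\ref{p:cont} completes the proof.
\end{proof}

The spaces $X_{\Sigma'}$ in this proof are finite dimensional and are
homotopy equivalent to tori of dimension at most $\rank\Delta$. Also,
$H^5(X_\Sigma;\Z)=\ext^5\Delta$ is nonzero if $\rank\Delta\geq5$. This
justifies the remark about \cite{BS2} made in the Introduction.

Taking $Y=BU(r)$, we see that $\rho^*$ is a bijection on isomorphism
classes of bundles of each rank. It preserves direct sums and trivial
bundles. In view of Lemma~\ref{l:bundle} and Proposition~\ref{p:AS},
Theorem~\ref{t:size} is thus reduced to the following statement:
\begin{itemize}
\item[$(*)$] {\em For $m\geq1$ and $n-m\geq2$, condition {\rm
(\ref{critmn})} holds if and only if every bundle $\xi$ over $\wh\Delta$
with $\xi\oplus\theta^m\cong\theta^n$ is trivial.}
\end{itemize}

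The space $\wh\Delta$ may be infinite dimensional. The next lemma shows
that obstruction theory can nevertheless be applied to it, because the
obstructions can be removed on finite coverings of a single torus.

\begin{lem}\label{l:lift}
Let $q\colon Y\to Z$ be a map of simply connected CW complexes whose
homotopy fibre $\Phi$ is simply connected and has finite homotopy groups.
Consider $q_*\colon[\wh\Delta,Y]\to[\wh\Delta,Z]$.
\begin{itemize}
\item[{\rm (a)}] If $d_p(\Delta)\leq j$ whenever the prime $p$ divides
$|\pi_j(\Phi)|$, then $q_*$ is surjective.
\item[{\rm (b)}] If $d_p(\Delta)<j$ whenever the prime $p$ divides
$|\pi_j(\Phi)|$, then $q_*$ is bijective.
\end{itemize}
\end{lem}

\begin{proof}
Let $L\subseteq\Delta$ be a finitely generated subgroup, of rank $d$ say,
and let
\[
\Delta_0=\{\lambda\in\Delta\colon N\lambda\in L
\text{ for some integer } N\geq1\}.
\]
Call a finitely generated group $L'$ {\em admissible} if
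$L\subseteq L'\subseteq\Delta_0$. The tori $\wh{L'}$ all have dimension
$d$, and the maps between them are finite coverings. Since
$\Delta_0\cap p\Delta=p\Delta_0$, we have $d_p(\Delta_0)\leq d_p(\Delta)$.

Let $B$ be a finite abelian group, and suppose that $i>d_p(\Delta)$ for
every prime $p$ dividing $|B|$. For these primes
\[
\ext^i\Delta_0\otimes\Z/p=\ext^i_{\Z/p}(\Delta_0/p\Delta_0)=0 .
\]
Hence $\varinjlim H^i(\wh{L'};B)=\ext^i\Delta_0\otimes B=0$, the limit
being taken over the admissible groups. This means:
\begin{itemize}
\item[$(\dagger)$] every class in $H^i(\wh{L'};B)$ pulls back to zero on
$\wh{L''}$ for some admissible $L''\supseteq L'$.
\end{itemize}

Replace $q$ by a fibration. We use the standard obstruction theory for
lifting maps \cite[Part III]{St}. The coefficients are untwisted because
$Z$ and $\Phi$ are simply connected.

(a) By Proposition~\ref{p:cont}, a given class in $[\wh\Delta,Z]$ comes
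from a map $f\colon\wh L\to Z$ for some $L$. Fix a cell structure on
$\wh L$ and lift it to all the coverings $\wh{L'}$. The map $f$ lifts to
$Y$ over the $2$-skeleton. Suppose that its pullback to some $\wh{L'}$ has
been lifted over the $j$-skeleton, $j\geq2$. The obstruction class of this
partial lift lies in $H^{j+1}(\wh{L'};\pi_j(\Phi))$, and it is natural with
respect to coverings. By the hypothesis, $(\dagger)$ applies with $i=j+1$,
so the class vanishes on some $\wh{L''}$. There the partial lift, after a
change on the $j$-cells, extends over the $(j+1)$-skeleton. All our tori
have dimension $d$, so finitely many steps produce a lift over a whole
torus. Its pullback to $\wh\Delta$ is the required preimage.

(b) Only injectivity remains. By Proposition~\ref{p:cont}, two classes with
the same image come from maps $g_0,g_1\colon\wh L\to Y$ for which $qg_0$
and $qg_1$ are homotopic. We lift this homotopy to a homotopy from $g_0$ to
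$g_1$ by the same procedure. The obstructions now lie in
\[
H^{j+1}\big(\wh{L'}\times[0,1],\,\wh{L'}\times\{0,1\};\,\pi_j(\Phi)\big)
\cong H^j(\wh{L'};\pi_j(\Phi)),
\]
and $(\dagger)$ applies with $i=j$.
\end{proof}

We first treat rows. The use of a map of degree $(l-1)!$ below is a
topological counterpart of Suslin's factorial theorem \cite{Sus}.

\begin{prop}\label{p:row}
Let $l\geq3$, and assume that $d_p(\Delta)\leq2l-2$ for every prime $p<l$.
Then every bundle $\eta$ over $\wh\Delta$ with
$\eta\oplus\theta^1\cong\theta^l$ is trivial.
\end{prop}

\begin{proof}
Let $\tau$ be the bundle over the unit sphere $\Sp^{2l-1}\subset\C^l$ whose
fibre at $v$ is $v^\perp$. The summand $\theta^1$ of $\theta^l$ is spanned
by a section $f\colon\wh\Delta\to\Sp^{2l-1}$, and $\eta\cong f^*\tau$.

Put $N=(l-1)!$, and let $q$ be a self-map of $\Sp^{2l-1}$ of degree $N$.
Bundles of rank $l-1$ over this sphere are classified by
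$\pi_{2l-2}(U(l-1))\cong\Z/N$, on which $q^*$ acts as multiplication by
$N$. Hence $q^*\tau$ is trivial.

Let $\Phi$ be the homotopy fibre of $q$. The exact homotopy sequence shows
that $\pi_j(\Phi)=0$ for $j<2l-2$. By Proposition~\ref{p:BS}(c),(d), each
$\pi_j(\Phi)$ is finitely generated and $\pi_j(\Phi)\otimes\Z[1/N]=0$. So
$\pi_j(\Phi)$ is finite, and its order can be divisible only by primes
$p<l$. By Lemma~\ref{l:lift}(a), $f$ is homotopic to $qg$ for some map $g$.
Then $\eta\cong g^*q^*\tau$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:size}]
We prove $(*)$. Put $r=n-m\geq2$.

Sufficiency: Assume (\ref{critmn}), and let
$\xi\oplus\theta^m\cong\theta^n$. If $r<l\leq n$ and $p<l$ is prime, then
\[
d_p(\Delta)\leq2\max\{p,r\}\leq2l-2 .
\]
By Proposition~\ref{p:row}, the triviality of $\xi\oplus\theta^{l-r}$
implies that of $\xi\oplus\theta^{l-r-1}$. Taking $l=n,n-1,\ldots,r+1$ in
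turn, we conclude that $\xi$ is trivial.

Necessity: Suppose that (\ref{critmn}) fails for a prime $p<n$. Put
$s=\max\{p,r\}$ and $d=2s+1$, so that $s<n$ and $d_p(\Delta)\geq d$. By
Lemma~\ref{l:tors}(b) there is an element $\alpha\in\pi_d(BU(r))$ of order
$p$. Let $\xi_\alpha$ be the corresponding bundle of rank $r$ over $\Sp^d$.
Since $\pi_{2s}(U(n))=0$, the bundle $\xi_\alpha\oplus\theta^m$ is trivial.

Choose $d$ elements of $\Delta$ that are linearly independent modulo
$p\Delta$. As $\Delta$ is torsion free, they form a basis of a subgroup
$L\cong\Z^d$. Let $\xi$ be the pullback of $\xi_\alpha$ under
\[
\wh\Delta\longrightarrow\wh L\cong\T^d
\stackrel{\kappa}{\longrightarrow}\Sp^d .
\]
Then $\xi\oplus\theta^m\cong\theta^n$. We claim that $\xi$ is not trivial.

Assume the contrary. By Proposition~\ref{p:cont}, $\kappa^*\xi_\alpha$
becomes trivial on $\wh{L'}$ for some finitely generated group $L'$ with
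$L\subseteq L'\subseteq\Delta$. Choose a basis $\mu_1,\ldots,\mu_h$ of $L'$
and positive integers $k_1,\ldots,k_d$ such that
$k_1\mu_1,\ldots,k_d\mu_d$ is a basis of $L$. The map
$L/pL\to\Delta/p\Delta$ is injective, so $p$ does not divide
$K=k_1\cdots k_d$. The characters of $L'$ that equal $1$ at
$\mu_{d+1},\ldots,\mu_h$ form a $d$-dimensional torus $T$, which covers
$\wh L$ with $K$ sheets. The composition $T\to\wh L\to\Sp^d$ thus has
degree $\pm K$. By Hopf's theorem it is homotopic to the collapsing map of
$T$ followed by a self-map of $\Sp^d$ of degree $\pm K$. The pullback of
$\xi_\alpha$ to $T$ is trivial, so Lemma~\ref{l:top} gives $K\alpha=0$.
This is impossible, because $\alpha$ has order $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Right invertible rows of length $1$ or $2$ can always be complemented. By
Theorem~\ref{t:size} with $m=1$, the ring $\CA$ is therefore Hermite if and
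only if $d_p(\Delta)\leq2(n-1)$ for all $n\geq3$ and all primes $p<n$. For
a fixed $p$ the strongest of these inequalities is the one with $n=p+1$,
which is (\ref{crit}).
\end{proof}

\section{Cancellation of Projective Modules}\label{canc}

Let $\CA$ and $\Delta$ be as in Theorem~\ref{t:main}. All modules in this
section are finitely generated. By Proposition~\ref{p:red}, $X_\Sigma$ is
connected, and projective $\CA$-modules correspond to vector bundles over
$\wh\Delta$. In view of (\ref{coh}), a projective module $P$ thus has a
rank and Chern classes $c_i(P)\in\ext^{2i}\Delta$.

Classification of bundles by Chern classes over complexes of dimension at
most twice the rank, under restrictions on torsion, is a classical theorem
of Peterson \cite{Pet}. In our setting the dimension is unrestricted.

\begin{thm}\label{t:canc}
The following statements are equivalent:
\begin{itemize}
\item[{\rm (1)}] $\CA$ is an Hermite ring.
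\item[{\rm (2)}] For every $r\geq1$ the map
$P\mapsto(c_1(P),\ldots,c_r(P))$ is a bijection from the set of isomorphism
classes of projective $\CA$-modules of rank $r$ onto
\[
\ext^2\Delta\times\ext^4\Delta\times\cdots\times\ext^{2r}\Delta .
\]
\item[{\rm (3)}] If $P,P',P''$ are projective $\CA$-modules and
$P\oplus P''\cong P'\oplus P''$, then $P\cong P'$.
\end{itemize}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2): The universal Chern classes define a map
\[
q\colon BU(r)\longrightarrow Z:=\prod_{i=1}^rK(\Z,2i),
\]
and (2) says that $q_*\colon[\wh\Delta,BU(r)]\to[\wh\Delta,Z]$ is
bijective. Let $\Phi$ be the homotopy fibre of $q$. By
Proposition~\ref{p:BS}(a),(b) and the exact homotopy sequence,
\[
\pi_{2i-1}(\Phi)\cong\Z/(i-1)!,\qquad\pi_{2i}(\Phi)=0\qquad(1\leq i\leq r),
\]
and $\pi_j(\Phi)\cong\pi_{j-1}(U(r))$ for $j>2r$. In particular, $\Phi$ is
simply connected. A prime $p$ divides $(i-1)!$ only if $2i-1\geq2p+1$.
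Together with Lemma~\ref{l:tors}(a), this shows that all the groups
$\pi_j(\Phi)$ are finite, and that $p$ divides $|\pi_j(\Phi)|$ only if
$j>2p$. Since $d_p(\Delta)\leq2p$ by Theorem~\ref{t:main},
Lemma~\ref{l:lift}(b) applies.

(2)$\Rightarrow$(3): Adding a complement of $P''$, we may assume that $P''$
is free. Then $P$ and $P'$ have the same rank and the same Chern classes.

(3)$\Rightarrow$(1): If $F$ is a right invertible row of length $n$, then
$\ker F\oplus\CA\cong\CA^n$. Hence $\ker F\cong\CA^{n-1}$, and $F$ can be
complemented.
\end{proof}

The next corollary gives the exact range of the projective freeness theorem
of \cite{BRS1}.

\begin{cor}
The ring $\CA$ is projective free if and only if $\rank\Delta\leq1$.
\end{cor}

\begin{proof}
If $\rank\Delta\leq1$, then (\ref{crit}) holds and $\ext^{2i}\Delta=0$ for
all $i\geq1$, so Theorem~\ref{t:canc} applies. Otherwise
$H^2(\wh\Delta;\Z)=\ext^2\Delta\neq0$, and $\wh\Delta$ carries a nontrivial
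line bundle.
\end{proof}

\section{AP Factorizations of Rectangular Matrix Functions}\label{fact}

In this section $\Gamma$ is a linearly ordered group, and $\Gamma_+$,
$\Gamma_-$ are its sets of nonnegative and nonpositive elements. For
example, $\Gamma$ may be any subgroup of $\R^k$, with
$\Gamma_\pm=\Gamma\cap(\pm S)$ for a halfspace $S$. We abbreviate
\[
W=APW_\Gamma,\qquad W^\pm=APW_{\Gamma_\pm}.
\]
The norm of a matrix $F=\sum F_\lambda e_\lambda$ over $W$ is
$\|F\|=\sum\|F_\lambda\|$, where the coefficients carry the operator norm.
It is submultiplicative, and multiplication by $e_\lambda$ is an isometry.

Fix $1\leq m<n$. The case $m>n$ reduces to this one by transposing and
reversing the order. Following \cite[Section 4]{RS}, we call
$G\in W^{m\times n}$ {\em factorable} if
\begin{equation}\label{factor}
G=G^+\diag(e_{\lambda_1},\ldots,e_{\lambda_n})\,G^-,
\end{equation}
where $\lambda_1,\ldots,\lambda_n\in\Gamma$, the matrix
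$G^+\in(W^+)^{m\times n}$ is right invertible over $W^+$, and
$G^-\in GL_n(W^-)$.

A factorable matrix is right invertible over $W$. Rodman and Spitkovsky
\cite[Section 4]{RS} left open whether the converse is true, even for
$m=1$. They showed that a row with an invertible entry is factorable. For
square matrices, invertibility is not sufficient. There are non-factorable
triangular $2\times2$ matrices with diagonal $e_\lambda,e_{-\lambda}$ (see
\cite{BKS}), and these are null-homotopic as maps into $GL_2(\C)$. Brudnyi,
Rodman and Spitkovsky \cite{BRS2} found, in addition, a homotopy
obstruction to the factorization of square matrices when
$\rank\Gamma\geq3$. We show that for non-square matrices a homotopy
obstruction is the only one.

Let $\CV_{m,n}$ be the manifold of complex $m\times n$ matrices of rank
$m$. A matrix $G\in W^{m\times n}$ is right invertible over $W$ if and only
if it maps $\wh\Gamma$ into $\CV_{m,n}$. Indeed, in that case
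$G^*(GG^*)^{-1}$ has entries in $W$ by Wiener's lemma.

\begin{thm}\label{t:fact}
Let $m<n$. The following statements are equivalent for
$G\in W^{m\times n}$:
\begin{itemize}
\item[{\rm (1)}] $G$ is factorable.
\item[{\rm (2)}] $G$ has a factorization {\rm (\ref{factor})} with
$\lambda_1=\cdots=\lambda_n$.
\item[{\rm (3)}] $G$ is right invertible, and the map
$G\colon\wh\Gamma\to\CV_{m,n}$ is null-homotopic.
\end{itemize}
\end{thm}

In particular, factorability does not depend on the order of $\Gamma$. The
question from \cite{RS} has the following answer.

\begin{cor}\label{c:fact}
Let $m<n$. All right invertible matrices in $W^{m\times n}$ are factorable
if and only if $\rank\Gamma\leq2(n-m)$.
\end{cor}

The proof uses three standard facts. Here $E_{ij}$ are the matrix units,
and a matrix $I+fE_{ij}$ with $i\neq j$ is called {\em elementary}.
\begin{itemize}
\item[(F1)] Over a commutative unital Banach algebra, each matrix in the
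identity component of $GL_n$ has the form $E\diag(1,\ldots,1,u)$, where $E$
is a product of elementary matrices and $u$ is invertible
\cite[\S7]{Mil}.
\item[(F2)] The group $GL_n(W^-)$ is connected \cite[Section 3]{BRS2}. This
also follows from Proposition~\ref{p:red} and Arens' theorem \cite{Ar},
which identifies the set of components of $GL_n(\CA)$ with
$[\M(\CA),GL_n(\C)]$.
\item[(F3)] If $Q\in W^{m\times m}$ and $\|Q-I\|<1$, then $Q=Q^+Q^-$ with
$Q^\pm\in GL_m(W^\pm)$. This is the factorization lemma for decomposing
Banach algebras \cite[Chapter I, Lemma 5.1]{GF}; the two complementary
projections have norm at most one.
\end{itemize}

Let $J$ be the $n\times m$ matrix formed by the first $m$ columns of $I_n$.
The following lemma is where the inequality $m<n$ is essential. It says
that a matrix in $GL_n(W^-)$ can be prescribed modulo $e_{-\mu}$, up to a
scalar, while its first $m$ columns stay close to a shift of $J$.

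\begin{lem}\label{l:key}
Let $\mu\in\Gamma_+$ and $t=e_{-\mu}$. For every $V\in GL_n(W^-)$ and every
$\delta>0$ there exist $U\in GL_n(W^-)$, an integer $N\geq0$, and
$c\in\C\setminus\{0\}$ such that
\begin{equation}\label{key}
\|t^{-N}UJ-J\|<\delta,\qquad U-cV\in t\,(W^-)^{n\times n}.
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal S$ be the set of those $V\in GL_n(W^-)$ for which (\ref{key})
can be satisfied for every $\delta>0$.

The set $\mathcal S$ is closed under multiplication. Indeed, given
$V_1,V_2\in\mathcal S$, choose $U_1,N_1,c_1$ for $V_1$ and $\delta/2$, and
then choose $U_2,N_2,c_2$ for $V_2$ and $\delta/(2\|U_1\|)$. Then $U_1U_2$
is congruent to $c_1c_2V_1V_2$ modulo $t$, and
\[
\|t^{-N_1-N_2}U_1U_2J-J\|\leq
\|U_1\|\,\|t^{-N_2}U_2J-J\|+\|t^{-N_1}U_1J-J\|<\delta .
\]

If $VJ=J$, then $V\in\mathcal S$, as we may take $U=V$, $N=0$, $c=1$. The
last row of $J$ is zero, so $\mathcal S$ contains the matrices
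$I+fE_{in}$ with $i<n$, $f\in W^-$, and the matrices
$\diag(1,\ldots,1,u)$ with $u$ invertible in $W^-$.

Next, let $b_1,\ldots,b_n$ be the standard basis of $\C^n$, and let $C$ be
the cyclic permutation matrix with $Cb_j=b_{j+1}$ for $j<n$ and $Cb_n=b_1$.
The matrix $C^{-1}JJ^T$ acts by
\[
b_m\mapsto b_{m-1}\mapsto\cdots\mapsto b_1\mapsto b_n,\qquad
b_j\mapsto0\quad(j>m).
\]
It is nilpotent because $n>m$. Hence, for every $\varepsilon>0$,
\[
U=\varepsilon C+tJJ^T=\varepsilon C\,(I+\varepsilon^{-1}t\,C^{-1}JJ^T)
\]
belongs to $GL_n(W^-)$. This $U$ is congruent to $\varepsilon C$ modulo
$t$, and $\|t^{-1}UJ-J\|=\|\varepsilon t^{-1}CJ\|=\varepsilon$. Thus
$C\in\mathcal S$, and also $C^{-1}=C^{n-1}\in\mathcal S$.

Every elementary matrix over $W^-$ is conjugate by a power of $C$ to one of
the form $I+fE_{in}$, and so belongs to $\mathcal S$. By (F1) and (F2),
$\mathcal S=GL_n(W^-)$.
\end{proof}

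Denote by $\CR$ the closure in $W^{n\times m}$ of the set
\[
\{e_\lambda VJ\colon\lambda\in\Gamma,\ V\in GL_n(W^-)\}.
\]

\begin{lem}\label{l:dense}
If $A$ lies in the identity component of $GL_n(W)$, then $AJ\in\CR$.
\end{lem}

\begin{proof}
Let $\mathcal T$ be the set of all $T\in W^{n\times n}$ such that
$T\CR\subseteq\CR$. It is closed under products and under limits in norm.
It contains $GL_n(W^-)$, and in particular the permutation matrices.

We claim that $\mathcal T$ contains $T=I+fE_{in}$ for every $i<n$ and every
polynomial $f$. It suffices to show that $TVJ\in\CR$ for all
$V\in GL_n(W^-)$. Choose $\nu\in\Gamma_+$ with $e_{-\nu}f\in W^-$. Apply
Lemma~\ref{l:key} to $V^{-1}$ with $t=e_{-2\nu}$, and put $Y=VU$. Then
$Y\in GL_n(W^-)$, and
\[
Y=cI+tY_1,\quad Y_1\in(W^-)^{n\times n},\qquad
\|t^{-N}YJ-VJ\|\leq\|V\|\,\delta .
\]
The matrix
\[
Y':=TYT^{-1}=cI+(e_{-\nu}T)\,Y_1\,(e_{-\nu}T^{-1})
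\]
has entries in $W^-$, and $\det Y'=\det Y$. Therefore $Y'\in GL_n(W^-)$.
Since $T^{-1}J=J$, we have $Y'J=TYJ$, whence
\[
\|t^{-N}Y'J-TVJ\|\leq\|T\|\,\|V\|\,\delta .
\]
As $\delta$ is arbitrary, $TVJ\in\CR$, and the claim follows.

Taking limits and conjugating by permutation matrices, we find that
$\mathcal T$ contains all elementary matrices over $W$. Write
$A=E\diag(1,\ldots,1,u)$ as in (F1). Then $E\in\mathcal T$, and
$AJ=EJ\in\CR$ because $J\in\CR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fact}]
The implication (2)$\Rightarrow$(1) is trivial.

(1)$\Rightarrow$(3): The Gelfand transforms of $G^+$ and $G^-$ are maps
\[
X_{\Gamma_+}\to\CV_{m,n},\qquad X_{\Gamma_-}\to GL_n(\C).
\]
Both target spaces are path connected, and the semigroups $\Gamma_\pm$
contain no nonzero subgroups. By Proposition~\ref{p:red}, these maps are
homotopic to the constants $J^T$ and $I_n$, respectively, and so are their
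restrictions to $\wh\Gamma$. Thus $G$ is homotopic to
\[
D=J^T\diag(e_{\lambda_1},\ldots,e_{\lambda_n}).
\]
Let $D_1$ be the constant $m\times n$ matrix with ones in the positions
$(i,i+1)$, $1\leq i\leq m$, and zeros elsewhere. It has rank $m$. For
$0\leq s<1$ the first $m$ columns of $(1-s)D+sD_1$ form a triangular matrix
with nowhere vanishing diagonal entries. So $D$ is homotopic to $D_1$ in
$\CV_{m,n}$.

(3)$\Rightarrow$(2): We first construct $A$ in the identity component of
$GL_n(W)$ such that $GAJ=I_m$. Taking the first $m$ rows is a fibre bundle
projection $GL_n(\C)\to\CV_{m,n}$. Lifting a homotopy from $J^T$ to $G$, we
get $G=J^TA_0^{-1}$ with $A_0$ in the identity component of
$GL_n(C(\wh\Gamma))$. Such an $A_0$ is a finite product of exponentials.
Approximating the exponents uniformly by polynomial matrices, we obtain
$A_1$ in the identity component of $GL_n(W)$ for which $Q_1=GA_1J$
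satisfies $\|Q_1-I\|_\infty<1$. By Wiener's lemma, the segment from $I$ to
$Q_1$ lies in $GL_m(W)$. So $A=A_1\diag(Q_1^{-1},I_{n-m})$ has the required
properties.

By Lemma~\ref{l:dense}, there exist $\lambda\in\Gamma$ and $V\in GL_n(W^-)$
such that $\|e_\lambda VJ-AJ\|<1/\|G\|$. Then $Q=e_\lambda GVJ$ satisfies
$\|Q-I\|<1$. Factor $Q=Q^+Q^-$ by (F3), and write
\[
e_\lambda GV=\begin{bmatrix}Q^+Q^-&K\end{bmatrix},\qquad
(Q^+)^{-1}K=K^++K^-,\quad K^\pm\in(W^\pm)^{m\times(n-m)} .
\]
As in the treatment in \cite{RS} of a row with an invertible entry, this
splitting yields
\[
G=\Big(Q^+\begin{bmatrix}I_m&K^+\end{bmatrix}\Big)\,(e_{-\lambda}I_n)\,
\left(\begin{bmatrix}Q^-&K^-\\0&I_{n-m}\end{bmatrix}V^{-1}\right).
\]
The first factor has the right inverse $J(Q^+)^{-1}$ over $W^+$, and the
last factor belongs to $GL_n(W^-)$. This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:fact}]
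Put $r=n-m$. The space $\CV_{m,n}$ is homotopy equivalent to the Stiefel
manifold $U(n)/U(r)$. It is $2r$-connected, and the map
\[
\iota\colon\Sp^{2r+1}\to\CV_{m,n},\qquad
\iota(v)=\begin{bmatrix}I_{m-1}&0\\0&v\end{bmatrix},
\]
where $v$ is a unit row of length $r+1$, induces an isomorphism on
$H^{2r+1}(\,\cdot\,;\Z)\cong\Z$ (see \cite{Hus}).

If $\rank\Gamma\leq2r$, then $\wh\Gamma$ is an inverse limit of tori of
dimension at most $2r$. By Proposition~\ref{p:cont}, every map
$\wh\Gamma\to\CV_{m,n}$ is null-homotopic, and Theorem~\ref{t:fact}
applies.

If $\rank\Gamma>2r$, choose a subgroup $L\cong\Z^{2r+1}$ of $\Gamma$. The
composition
\[
\wh\Gamma\longrightarrow\wh L\stackrel{\kappa}{\longrightarrow}\Sp^{2r+1}
\stackrel{\iota}{\longrightarrow}\CV_{m,n}
\]
pulls a generator of $H^{2r+1}(\CV_{m,n};\Z)$ back to the exterior product
of a basis of $L$. This element of $\ext^{2r+1}\Gamma$ is nonzero, so the
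composition is not null-homotopic. A polynomial matrix that is uniformly
close enough to it is right invertible and lies in the same homotopy class.
By Theorem~\ref{t:fact}, that matrix is not factorable.
\end{proof}

For $\Gamma=\R^k$ the two questions studied in this paper thus have
opposite answers. Every right invertible matrix over $APW^k$ can be
complemented, but for all $m<n$ there are right invertible $m\times n$
matrices over $APW^k$ that are not factorable.

\begin{thebibliography}{99}

\bibitem{Ar} R.~Arens, \emph{To what extent does the space of maximal
ideals determine the algebra?}, Function Algebras, Scott-Foresman, Chicago,
1966, 164--168.

\bibitem{AS} R.~Arens and I.~M. Singer, \emph{Generalized analytic
functions}, Trans. Amer. Math. Soc. \textbf{81} (1956), 379--393.

\bibitem{Bott1} R.~Bott, \emph{The space of loops on a Lie group}, Michigan
Math. J. \textbf{5} (1958), 35--61.

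\bibitem{Bott2} R.~Bott, \emph{The stable homotopy of the classical
groups}, Ann. of Math. \textbf{70} (1959), 313--337.

\bibitem{BKS} A.~B\"ottcher, Yu.~I. Karlovich, and I.~M. Spitkovsky,
\emph{Convolution operators and factorization of almost periodic matrix
functions}, Birkh\"auser, Basel, 2002.

\bibitem{Bru} A.~Brudnyi, \emph{Contractibility of maximal ideal spaces of
certain algebras of almost periodic functions}, Integral Equations Operator
Theory \textbf{52} (2005), 595--598.

\bibitem{BRS1} A.~Brudnyi, L.~Rodman, and I.~M. Spitkovsky,
\emph{Projective free algebras of continuous functions on compact abelian
groups}, J. Funct. Anal. \textbf{259} (2010), 918--932.

\bibitem{BRS2} A.~Brudnyi, L.~Rodman, and I.~M. Spitkovsky,
\emph{Non-denseness of factorable matrix functions}, J. Funct. Anal.
\textbf{261} (2011), 1969--1991; arXiv:1103.0336.

\bibitem{BS1} A.~Brudnyi and A.~Sasane, \emph{Sufficient conditions for the
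projective freeness of Banach algebras}, J. Funct. Anal. \textbf{257}
(2009), 4003--4014.

\bibitem{BS2} A.~Brudnyi and A.~Sasane, \emph{Projective freeness and
Hermiteness of complex function algebras}, arXiv:2208.04901.

\bibitem{GF} I.~C. Gohberg and I.~A. Feldman, \emph{Convolution equations
and projection methods for their solution}, Amer. Math. Soc., Providence,
1974.

\bibitem{Hat} A.~Hatcher, \emph{Algebraic topology}, Cambridge Univ. Press,
2002.

\bibitem{Hus} D.~Husemoller, \emph{Fibre bundles}, 3rd ed., Springer, New
York, 1994.

\bibitem{Lin} V.~Ya. Lin, \emph{Holomorphic fiberings and multivalued
functions of elements of a Banach algebra}, Funct. Anal. Appl. \textbf{7}
(1973), 122--128.

\bibitem{MS} S.~Marde\v si\'c and J.~Segal, \emph{Shape theory},
North-Holland, Amsterdam, 1982.

\bibitem{Mil} J.~Milnor, \emph{Introduction to algebraic $K$-theory},
Princeton Univ. Press, 1971.

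\bibitem{Nov} M.~E. Novodvorskii, \emph{Certain homotopical invariants of
spaces of maximal ideals}, Mat. Zametki \textbf{1} (1967), 487--494.

\bibitem{Pet} F.~P. Peterson, \emph{Some remarks on Chern classes}, Ann. of
Math. \textbf{69} (1959), 414--420.

\bibitem{RS} L.~Rodman and I.~M. Spitkovsky, \emph{Algebras of almost
periodic functions with Bohr-Fourier spectrum in a semigroup: Hermite
property and its applications}, J. Funct. Anal. \textbf{255} (2008),
3188--3207; arXiv:0804.1945.

\bibitem{Ser1} J.-P. Serre, \emph{Homologie singuli\`ere des espaces
fibr\'es}, Ann. of Math. \textbf{54} (1951), 425--505.

\bibitem{Ser2} J.-P. Serre, \emph{Groupes d'homotopie et classes de groupes
ab\'eliens}, Ann. of Math. \textbf{58} (1953), 258--294.

\bibitem{St} N.~Steenrod, \emph{The topology of fibre bundles}, Princeton
Univ. Press, 1951.

\bibitem{Sus} A.~A. Suslin, \emph{On stably free modules}, Mat. Sb.
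\textbf{102} (1977), 537--550.

\bibitem{Tay} J.~L. Taylor, \emph{Topological invariants of the maximal
ideal space of a Banach algebra}, Adv. Math. \textbf{19} (1976), 149--206.

\end{thebibliography}

\end{document}
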